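\documentclass[leqno,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fr}{\mathfrak}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{An elementary proof of the finiteness criteria\\
for symmetry breaking operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the geometric criteria for finiteness and for
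uniform boundedness of the dimension of the space of symmetry breaking
operators between principal series representations. The uniform bound
comes from counting monomials in the Weyl algebra in two ways, once by
symbols and once by a Gaussian. It needs neither hyperfunctions nor the
structure theory of holonomic modules. We also derive the list of strong
Gelfand pairs, without tables, from a count of weights.
\end{abstract}

\noindent\textit{2020 MSC:} Primary 22E46; Secondary 14M27, 16S32

\smallskip
\noindent\textit{Key words and phrases:} branching law, symmetry breaking,
spherical variety, Weyl algebra, strong Gelfand pair.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a pair $G\supset G'$ of real reductive linear algebraic groups,
possibly disconnected, with minimal parabolic subgroups $P$ and $P'$.
Open subgroups of groups of real points are allowed. A finite-dimensional
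representation $(\lambda,V)$ of $P$ gives the principal series
\[
 I(V)=\{f\in C^\infty(G,V): f(gp)=\lambda(p)^{-1}f(g)\text{ for }p\in P\}.
\]
Likewise a finite-dimensional representation $(\nu,W)$ of $P'$ gives a
representation $I'(W)$ of $G'$. We study the space
\[
 \cH(V,W):=\Hom_{G'}(I(V),I'(W))
\]
of continuous intertwining maps, called \emph{symmetry breaking operators}.

\begin{problem}
For which pairs $(G,G')$ is $\dim\cH(V,W)$ always finite? For which is it
bounded as $V$ and $W$ run over the irreducible representations?
\end{problem}

Kobayashi \cite[Theorem 2.3]{K} answered both questions in terms of open
orbits on flag varieties. His proof rests on the hyperfunction boundary
value theory of Kobayashi--Oshima \cite{KO} and on Kr\"amer's
classification \cite{Kr}.

Finiteness was later reproved by Kr\"otz--Schlichtkrull \cite{KS}, and it
follows from a short algebraic argument of
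Aizenbud--Gourevitch--Kr\"otz--Liu \cite{AGKL}. Uniform boundedness has
remained the harder half. Aizenbud--Gourevitch--Minchenko \cite{AGM} obtain
it from an effective Bernstein--Kashiwara theorem, which they prove by means
of the Weil representation and flat families of $\cD$-modules. Tauchi
\cite{T} uses Kashiwara's constructibility theorem and hyperfunction
solutions. Kitagawa \cite{Ki} develops a theory of uniformly bounded
families of twisted $\cD$-modules.

Our aim is to prove the whole theorem by elementary means. There are two
simplifications. First, we bound the number of tempered solutions of a
system of differential equations directly, using only Hilbert functions and
the identity $(x+\frac d{dx})e^{-x^2/2}=0$. Second, we observe that an open
orbit forces equality in a count of weights, and the classification can be
read off from this equality.

The theorem is stated in Section \ref{sec:main} and proved in Sections
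\ref{sec:gauss} to \ref{sec:list}. Section \ref{sec:F} is independent of
the proof. It shows that the F-method bijection \cite[Theorem 3.4]{K} is
false as stated, and gives a hypothesis under which it holds.

\section{Criteria for finite and bounded multiplicities}\label{sec:main}

We write $\fr g_\R$ for the Lie algebra of $G$ and $\fr g$ for its
complexification, and similarly for other groups. Let $B$ and $B'$ be Borel
subgroups of the complexifications $G_\C$ and $G'_\C$. We choose them so
that $\fr b\subset\fr p$ and $\fr b'\subset\fr p'$.

\begin{theorem}[cf.\ {\cite[Theorem 2.3]{K}}]\label{thm:main}
{\rm 1) (finite multiplicity)} The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\dim\cH(V,W)<\infty$ for all finite-dimensional $V$ and $W$;
\item[\rm(ii)] $P'$ has an open orbit on $G/P$.
\end{enumerate}
{\rm 2) (uniformly bounded multiplicity)} The following are equivalent:
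\begin{enumerate}
\item[\rm(i)] $\sup\dim\cH(V,W)<\infty$, where $V$ and $W$ run over the
irreducible finite-dimensional representations;
\item[\rm(ii)] $B'$ has an open orbit on $G_\C/B$.
\end{enumerate}
If $\fr g$ is semisimple, they are also equivalent to:
\begin{enumerate}
\item[\rm(iii)] $(\fr g,\fr g')$ is isomorphic to a direct sum of pairs
$(\fr{sl}_{n+1},\fr{gl}_n)$, pairs $(\fr{so}_{n+1},\fr{so}_n)$, and pairs
whose two members are equal.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{K}, part 2) is stated for simple $G$, and the list also contains
$(\fr{sl}_{n+1},\fr{sl}_n)$. That entry violates the necessary condition
\eqref{eqn:dim} below, and it is absent from the later account
\cite[Section 1]{K22}.
\end{remark}

Besides basic Lie theory and commutative algebra, we use four classical
facts.
\begin{enumerate}
\item[(F1)] Polynomials times $e^{-|x|^2/2}$ are dense in the Schwartz space
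$\cS(\R^n)$.
\item[(F2)] (Harish-Chandra; see \cite[Section 4.2]{W}.) For a maximal
compact subgroup $K$, the $K$-finite vectors of $I(V)$ form a finitely
generated $U(\fr g)$-module. The case of general $V$ follows from the
irreducible case by a composition series.
\item[(F3)] (Rosenlicht \cite{R}.) An algebraic group with no dense orbit on
an irreducible complex variety has a non-constant invariant rational
function.
\item[(F4)] (See \cite[Section 8.1]{GW}.) Irreducible finite-dimensional
representations restrict without multiplicity from $\fr{sl}_{n+1}$ to
$\fr{gl}_n$ and from $\fr{so}_{n+1}$ to $\fr{so}_n$.
\end{enumerate}

Here is the origin of the remaining ingredients. The conclusion of
Proposition \ref{prop:count} is known \cite[Section 3]{AGM}; what we offer
is its proof. It combines Bernstein's growth estimates \cite{Be} with the
creation operators of the Bargmann--Fock model. Passing to highest weight
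vectors of $V$ and $W$ is a familiar device, see \cite{K22}. Lemma
\ref{lem:orbits} is due to Brion and Vinberg \cite{Br,V}, and we recall the
rank one argument of Matsuki and Knop \cite{M,Kn}. Section \ref{sec:finite}
reproduces the argument of \cite[Proposition 4.2.2]{AGKL}, which extends
that of Casselman--Osborne, and we claim nothing new there. The use of
invariant rational functions in Section \ref{sec:lower} goes back to
Vinberg--Kimelfeld \cite{VK}; compare \cite{KO}.

We realize $G$ as a subgroup of $SL(m,\R)$ stable under transposition, and
set $K=G\cap O(m)$ and $P=MAN$. Then $G$ and $G_\C$ are closed in the spaces
of all real and complex $m\times m$ matrices. Evaluation at the identity of
$G'$ gives the Frobenius isomorphism
\begin{equation}\label{eqn:frob}
 \cH(V,W)\simeq\Hom_{P'}(I(V),W).
\end{equation}
Its inverse sends $\eta$ to the operator $(Tf)(g')=\eta(g'^{-1}\cdot f)$.
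We use \eqref{eqn:frob} throughout.

\section{Uniform bounds by a Gaussian}\label{sec:gauss}

In this section we prove (ii) $\Rightarrow$ (i) of Theorem
\ref{thm:main} (2). Let $\cD=\C\langle x,\partial\rangle$ be the Weyl
algebra of $\R^n$, and $R=\C[x,\xi]$. Orders and principal symbols refer to
the number of derivatives.

\begin{proposition}[counting solutions]\label{prop:count}
Suppose that the principal symbols $\sigma_i$ of $D_1,\dots,D_s\in\cD$ have
a common zero set of dimension at most $n$ in $\C^{2n}$. Then there is a
constant $C$ such that
\[
 \dim\{u\in\cS'(\R^n):D_iu=c_iu\text{ for all }i\}\le C
\]
for every $c\in\C^s$ with $c_i=0$ whenever $D_i$ has order zero.
\end{proposition}

\begin{proof}
Let $I_c$ be the left ideal generated by the $D_i-c_i$. We estimate the
growth of $\cD/I_c$ from both sides.

\smallskip
\noindent\textit{Upper bound.}
Let $J=(\sigma_1,\dots,\sigma_s)\subset R$. Let $J^{\rm top}$ be the ideal
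spanned by the parts $f^{\rm top}$ of highest total degree of the elements
$f\in J$. By the hypothesis on dimension, there is $C_0$ with
\[
 \dim(R/J^{\rm top})_{\le d}=\dim R_{\le d}/(J\cap R_{\le d})\le C_0d^n
 \qquad(d\ge1).
\]
The ideal $J$ is homogeneous in $\xi$. Hence $J^{\rm top}$ has finitely many
generators $f_j^{\rm top}$, where $f_j=\sum_ia_{ij}\sigma_i$ and the terms
$a_{ij}\sigma_i$ are homogeneous in $\xi$ of a degree depending only on $j$.
The element
\[
 F_j=\sum_ia_{ij}(x,\partial)(D_i-c_i)\in I_c
\]
equals $f_j(x,\partial)$ plus terms of lower order. The coefficients of
those terms have degree less than some integer $w\ge1$ independent of $c$.

Give each $x_l$ weight $1$ and each $\partial_l$ weight $w$, and let $\cD_d$
be the space of operators of weight at most $d$. Then $\gr\cD=R$, and the
leading form of $F_j$ is $f_j^{\rm top}$. So $\gr I_c\supset J^{\rm top}$.
As the degree of a monomial is at most its weight, we obtain
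\begin{equation}\label{eqn:upper}
 \dim\cD_d/(I_c\cap\cD_d)\le C_0d^n\qquad\text{for all $c$ and all }d\ge1 .
\end{equation}

\noindent\textit{Lower bound.}
For $u\in\cS'(\R^n)$ put $\ell(u)=\langle u,e^{-|x|^2/2}\rangle$, and let
$y_l=x_l-\partial_l$. The $y_l$ commute with one another, and
$[\partial_l,y_{l'}]=\delta_{ll'}$. Integration by parts gives
$\ell(y_lu)=0$. Moving the $y$'s to the left, we find
\begin{equation}\label{eqn:fock}
 \ell(\partial^\beta y^\alpha u)=\alpha!\,\delta_{\alpha\beta}\,\ell(u)
 \qquad\text{if }|\alpha|\ge|\beta|.
\end{equation}

Let $u_1,\dots,u_k$ be linearly independent solutions. By (F1) there are
polynomials $q_1,\dots,q_k$ with $\ell(q_iu_j)=\delta_{ij}$. We claim that
the operators $y^\alpha q_i$ are linearly independent modulo $I_c$. Suppose
that $Q=\sum b_{\alpha i}\,y^\alpha q_i$ lies in $I_c$, and choose
$b_{\beta j}\neq0$ with $|\beta|$ minimal. Since $Qu_j=0$,
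\eqref{eqn:fock} gives the contradiction
\[
 0=\ell(\partial^\beta Qu_j)=\beta!\,b_{\beta j}.
\]

If $e=\max\deg q_i$, then $y^\alpha q_i\in\cD_{w|\alpha|+e}$. Therefore
\eqref{eqn:upper} yields
\[
 k\binom{d+n}{n}\le C_0(wd+e)^n .
\]
Letting $d\to\infty$, we get $k\le n!\,C_0w^n$. This bound does not depend
on $c$.
\end{proof}

The hypothesis on symbols will come from the next lemma.

\begin{lemma}\label{lem:orbits}
If $B'$ has an open orbit on $G_\C/B$, then $B'\backslash G_\C/B$ is finite.
\end{lemma}

\begin{proof}
As $B'$-varieties, all components of $G_\C/B$ are isomorphic to the variety
of Borel subalgebras. So we may assume that $G_\C$ is connected. By
Noetherian induction, it is enough to find a dense double coset in each
closed irreducible $B'\times B$-stable subset $Y\subset G_\C$. We use
descending induction on $\dim Y$, the case $Y=G_\C$ being the hypothesis.

If $Y\ne G_\C$, there is a parabolic subgroup $Q\supset B$ with
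$Q/B\simeq\mathbb P^1$ and $YQ\ne Y$, since such subgroups generate $G_\C$.
The set $YQ$ is closed and irreducible, so by induction it has a dense
double coset. This lies in $B'yQ$ for some $y\in Y$, and $B'yQ$ is then open
in $YQ$. The double cosets in $B'yQ$ correspond to the orbits of
$Q\cap y^{-1}B'y$ on $\mathbb P^1$. One orbit is dense, so there are
finitely many. Hence the non-empty open subset $Y\cap B'yQ$ of $Y$ is a
finite union of double cosets, and one of them is dense in $Y$.
\end{proof}

\begin{proof}[Proof of {\rm(ii) $\Rightarrow$ (i)} in Theorem
\ref{thm:main} {\rm(2)}]
Identify the real $m\times m$ matrices with $\R^n$, where $n=m^2$. Let $V$
and $W$ be irreducible. For $v\in V$ define
\[
 \Phi_v:\cS(\R^n)\to I(V),\qquad
 (\Phi_v\varphi)(g)=\int_P\varphi(gp)\,\lambda(p)v\,dp,
\]
where $dp$ is a left Haar measure. This map is well defined and continuous,
because $\|\lambda(p)\|$ and the volume of balls in $P$ grow at most
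polynomially in the matrix norm. It commutes with left translations by $G$.
Right translations by $p\in P$ act by
\begin{equation}\label{eqn:right}
 \Phi_v\bigl(\varphi(\,\cdot\,p)\bigr)=\Delta(p)\,\Phi_{\lambda(p)^{-1}v}\,\varphi,
\end{equation}
where $\Delta$ is a positive character of $P$.

The map $\Phi_v$ is onto if $v\ne0$. Indeed, by \eqref{eqn:right} and
irreducibility, its image contains that of $\Phi_{v_1}$ for every
$v_1\in V$. Choose $\chi\in C_c^\infty(G)$ with $\int_P\chi(gp)\,dp=1$ for
all $g$. Write $f\in I(V)$ as $\sum f_iv_i$ in a basis of $V$, and extend
the $\chi f_i$ to test functions on $\R^n$. Then
$f=\sum\Phi_{v_i}(\chi f_i)$.

By Lie's theorem, we can choose a $\fr b$-eigenvector $v\in V$ and a
$\fr b'$-eigenvector $v'\in W^\vee$. To $\eta\in\Hom_{P'}(I(V),W)$ we attach
the scalar tempered distribution
\[
 u_\eta(\varphi)=\langle v',\eta(\Phi_v\varphi)\rangle .
\]
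If $u_\eta=0$, then $v'$ annihilates the image of $\eta$. This image is a
$P'$-submodule of the irreducible $W$, so $\eta=0$. Thus
$\eta\mapsto u_\eta$ is injective.

Let $D_1,\dots,D_s$ consist of generators of the ideal of $G_\C$, together
with the complex vector fields $x\mapsto Z'x$ and $x\mapsto xZ$, where $Z'$
and $Z$ run over bases of $\fr b'$ and $\fr b$. These operators do not
depend on $V$ or $W$. The polynomials annihilate $u_\eta$. Differentiating
\eqref{eqn:right} and the $P'$-equivariance of $\eta$, we see that $u_\eta$
is an eigendistribution of the vector fields, with eigenvalues independent
of $\eta$. The common zero set of the symbols is
\[
 \{(x,\xi):x\in G_\C,\ \xi\perp\fr b'x+x\fr b\}.
\]
This is the union of the conormal bundles in $\C^n$ of the double cosets
$B'xB$. It has dimension $n$ by Lemma \ref{lem:orbits}. Proposition
\ref{prop:count} now bounds $\dim\cH(V,W)$ independently of $V$ and $W$.
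\end{proof}

\section{Finite multiplicities}\label{sec:finite}

\begin{proof}[Proof of {\rm(ii) $\Rightarrow$ (i)} in Theorem
\ref{thm:main} {\rm(1)}]
After conjugating $P$, we have $\fr p'+\fr p=\fr g$. Take $H\in\fr a_\R$ on
which the roots of $\fr n$ are positive, and put
$\fr h_t=\Ad(e^{-tH})\fr p'$. Let $\fr n^-$ be opposite to $\fr n$. Every
root vector $X\in\fr g_{-\alpha}\subset\fr n^-$ satisfies $X+Z\in\fr p'$ for
some $Z\in\fr p$, and
\[
 \fr h_t\ni e^{-t\alpha(H)}\Ad(e^{-tH})(X+Z)\longrightarrow X
 \qquad(t\to\infty).
\]

It follows that, for large $t$, no non-zero nilpotent matrix in $\fr g$ is
orthogonal to $\fr k+\fr h_t$ under the trace form. Otherwise a limit of
such matrices of norm one would be a non-zero nilpotent element of
$(\fr k+\fr n^-)^\perp=\fr a$, whose elements are diagonalizable. Fix such a
$t$ and write $\fr h=\fr h_t$.

Let $E$ be the dense subspace of $K$-finite vectors in $I(V)$. By (F2) it is
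generated by a finite sum $E_0$ of $K$-isotypic components, and
$\dim E_0<\infty$. Put $E_d=U_d(\fr g)E_0$. Each $E_d$ is stable under
$\fr k$. It is also stable under the $G$-invariant elements of $U(\fr g)$
obtained by symmetrizing the polynomials $\tr\xi^j$, $1\le j\le m$, on
$\fr g\simeq\fr g^\vee$. Hence $\gr E/\fr h\gr E$ is a finitely generated
module over
\[
 S(\fr g)/(\fr k,\ \fr h,\ \tr\xi,\dots,\tr\xi^m).
\]
This algebra is finite-dimensional by the Nullstellensatz and the choice of
$t$. So there is $d_0$ with $E_d=E_{d-1}+\fr hE_{d-1}$ for all $d>d_0$.

For $\eta\in\Hom_{P'}(I(V),W)$, the map $f\mapsto\eta(e^{tH}\cdot f)$ is
$\fr h$-equivariant, where $\fr h$ acts on $W$ through $\Ad(e^{tH})$. If it
vanishes on $E_{d_0}$, then it vanishes on $E$ by induction, and on $I(V)$
by continuity. Therefore $\dim\cH(V,W)\le\dim E_{d_0}\cdot\dim W$.
\end{proof}

\section{Operators from invariant functions}\label{sec:lower}

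We turn to the two implications (i) $\Rightarrow$ (ii). Let $\C_{2\rho}$ be
the character of $P$ for which $I(\C_{2\rho})$ is the space of smooth
densities on $G/P$. Suppose that $\kappa:G\to\Hom(V,W)$ is measurable and
locally bounded, and that
\begin{equation}\label{eqn:kernel}
 \kappa(p'gp)=\nu(p')\,\kappa(g)\,\lambda(p)\qquad(p'\in P',\ p\in P).
\end{equation}
By \eqref{eqn:frob}, the integral $f\mapsto\int_{G/P}\kappa f$ defines an
element of $\cH(V\otimes\C_{2\rho},W)$. It is zero only if $\kappa=0$ almost
everywhere. So it suffices to produce many such $\kappa$.

\begin{proof}[Proof of {\rm(i) $\Rightarrow$ (ii)} in Theorem
\ref{thm:main} {\rm(1)}]
The manifold $G/P$ is a connected real form of the irreducible variety $X$
of conjugates of $\fr p$. In particular, a proper subvariety of $X$ meets
$G/P$ in a null set.

Suppose that $P'$ has no open orbit on $G/P$. Then its Zariski closure has
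no open orbit on $X$. Indeed, such an orbit would contain a point $gP$, at
which $\fr p'+\Ad(g)\fr p=\fr g$. By (F3) there is a non-constant
$P'$-invariant rational function $F$ on $X$. It is defined almost everywhere
on $G/P$, and its level sets are null. So the bounded Borel functions of $F$
span an infinite-dimensional subspace of $L^\infty(G/P)$. They satisfy
\eqref{eqn:kernel} with $V=W=\C$, whence
$\dim\cH(\C_{2\rho},\C)=\infty$.
\end{proof}

\begin{proof}[Proof of {\rm(i) $\Rightarrow$ (ii)} in Theorem
\ref{thm:main} {\rm(2)}]
Suppose that $B'$ has no open orbit on $G_\C/B$. By (F3) there is a
non-constant $B'\times B$-invariant rational function $F$ on the identity
component $G_\C^0$. The regular functions $q$ with $qF$ regular form a
non-zero rational $B'\times B$-module. By the Lie--Kolchin theorem, we may
choose $q$ to be an eigenvector. Then for each $k$ the regular functions
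\begin{equation}\label{eqn:powers}
 q^{k-i}(qF)^i\qquad(0\le i\le k)
\end{equation}
are linearly independent $B'\times B$-eigenfunctions of the same weight.

Restrict them to the identity component of $G$ and extend them by zero to
$G$. Let $S=P'\times P$ act on $C^\infty(G)$ by left and right translations.
Under the identity component $S^0$, each function generates a
finite-dimensional highest weight module, on which the unipotent radical
acts trivially. These modules are irreducible and isomorphic to a single
$\sigma$. Thus
\[
 \dim\Hom_S\bigl(\operatorname{Ind}_{S^0}^S\sigma,\,C^\infty(G)\bigr)
 =\dim\Hom_{S^0}(\sigma,C^\infty(G))\ge k+1 .
\]
The induced module has length at most $[S:S^0]$. So one of its composition
factors, which we write as $W^\vee\boxtimes V$ with $V$ and $W$ irreducible,
admits at least $(k+1)/[S:S^0]$ linearly independent $S$-maps into
$C^\infty(G)$. Such maps are the same as smooth solutions of
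\eqref{eqn:kernel}. Hence
$\dim\cH(V\otimes\C_{2\rho},W)\ge(k+1)/[S:S^0]$, and $k$ is arbitrary.
\end{proof}

\section{Strong Gelfand pairs}\label{sec:list}

It remains to prove (ii) $\Leftrightarrow$ (iii) for semisimple $\fr g$.

\begin{proof}[Proof of {\rm(iii) $\Rightarrow$ (ii)}]
If (ii) fails, then \eqref{eqn:powers} with $k=1$ gives two independent
$B'\times B$-eigenfunctions of the same weight. Now $\C[G^0_\C]$ is the sum
of the modules $\tau^\vee\boxtimes\tau$ over the irreducible representations
$\tau$ of $G^0_\C$. So some $\tau^\vee$ contains an irreducible
$\fr g'$-module twice. By (F4) this cannot happen for the pairs in (iii).
\end{proof}

\begin{proof}[Proof of {\rm(ii) $\Rightarrow$ (iii)}]
Splitting off a summand with equal members, we assume that $\fr g'$ contains
no non-zero ideal of $\fr g$. Write $\fr g=\fr g'\oplus\fr q$, orthogonally
for the Killing form. The subspace $\fr q+[\fr q,\fr q]$ is an ideal whose
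orthogonal complement lies in $\fr g'$. So $\fr q$ generates $\fr g$, and
the centralizer of $\fr q$ is zero. In particular
$\fr g'\subset\fr{so}(\fr q)=\Lambda^2\fr q$.

\smallskip
\noindent\textit{Step 1: the weights of $\fr q$.}
Let $\fr t'\subset\fr t$ be Cartan subalgebras of $\fr g'$ and $\fr g$, of
dimensions $r'$ and $r$. An open orbit requires
$\dim\fr b'\ge\dim\fr g/\fr b$, that is,
\begin{equation}\label{eqn:dim}
 \dim\fr q\le r+r'.
\end{equation}
On the other hand, the non-zero weights of $\fr t'$ on $\fr q$ occur in
opposite pairs and span the dual of $\fr t'$. The zero weight space
$\fr q_0$ contains $\fr t\cap\fr q$, which has dimension $r-r'$. Hence
$\dim\fr q\ge2r'+(r-r')$, and equality holds throughout.

So $\fr q_0=\fr t\cap\fr q$, and the non-zero weights are
$\pm\varepsilon_1,\dots,\pm\varepsilon_{r'}$, where the $\varepsilon_i$ form
a basis. Each has multiplicity one. If $e_{\pm i}$ are weight vectors, then
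$\fr t'$ is the span of the $e_i\wedge e_{-i}$.

It follows that $\fr q$ has no non-zero $\fr g'$-invariant vector $h$.
Indeed, $h\in\fr q_0$, and $\operatorname{ad}h$ preserves $\fr q$, commutes
with $\fr t'$ and kills $\fr q_0$. Being skew, it agrees on $\fr q$ with
$\operatorname{ad}h'$ for some $h'\in\fr t'$. Then $h-h'$ centralizes
$\fr q$, so $h=h'=0$.

\smallskip
\noindent\textit{Step 2: the algebra $\fr g'$.}
A root vector of $\fr g'$ in $\Lambda^2\fr q$ is a multiple of
$e_{\pm i}\wedge e_{\pm j}$ with $i\ne j$, or is $e_{\pm i}\wedge z$ with
$z\in\fr q_0$. Join $i$ to $j$ when a root vector of the first kind occurs.
Let $C$ be a connected component of this graph, with $l$ vertices.

Changing the signs of the $\varepsilon_i$ along a spanning tree, we see that
$\fr g'$ contains $\fr{gl}_l$, acting on the span $\C^l\oplus(\C^l)^\vee$ of
the $e_{\pm i}$, $i\in C$. If there is a further root
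$\varepsilon_i+\varepsilon_j$ with $i,j\in C$, then $\fr g'$ contains
$\fr{so}_{2l}$, because $\Lambda^2\C^l$ is irreducible.

Suppose that $e_i\wedge z$ is a root vector with $i\in C$, and let
$e_{-i}\wedge z'$ be an opposite one. Their bracket is, up to sign,
\[
 \langle z,z'\rangle\,e_i\wedge e_{-i}
 +\langle e_i,e_{-i}\rangle\,z\wedge z' .
\]
It is a non-zero element of $\fr t'$. So $z'$ is a multiple of $z$, and
$\langle z,z\rangle\ne0$. Applying $\fr{gl}_l$, we obtain all
$e_{\pm j}\wedge z$ with $j\in C$, and these generate $\fr{so}_{2l+1}$.
Vectors $z_1,z_2$ arising in this way from different components are
orthogonal, since
$[e_i\wedge z_1,e_j\wedge z_2]=\pm\langle z_1,z_2\rangle\,e_i\wedge e_j$.

Thus $\fr g'=\bigoplus\fr g'_C$, where $\fr g'_C$ is $\fr{gl}_l$,
$\fr{so}_{2l}$ or $\fr{so}_{2l+1}$, acting in the standard way on a
non-degenerate subspace $\fr q_C$ and trivially on its orthogonal
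complement. The $\fr q_C$ are mutually orthogonal. By Step 1, their sum is
$\fr q$.

\smallskip
\noindent\textit{Step 3: the algebra $\fr g$.}
If $C_1\ne C_2$, then both $\fr g'_{C_1}$ and $\fr g'_{C_2}$ act
non-trivially on every irreducible constituent of
$\fr q_{C_1}\otimes\fr q_{C_2}$. No constituent of $\fr g$ has this
property, so $[\fr q_{C_1},\fr q_{C_2}]=0$. Therefore the $\fr q_C$ generate
commuting ideals whose direct sum is $\fr g$. The ideal generated by
$\fr q_C$ contains $\fr g'_C$, since $\fr g'_C$ commutes with the other
ideals. We may thus assume that there is only one component.

If $\fr g'=\fr{gl}_l$ or $\fr{so}_{2l}$, then $\fr t=\fr t'$, and the roots
of $\fr g$ are those of $\fr g'$ together with the $\pm\varepsilon_i$. They
form $A_l$ or $B_l$, so the pair is $(\fr{sl}_{l+1},\fr{gl}_l)$ or
$(\fr{so}_{2l+1},\fr{so}_{2l})$.

If $\fr g'=\fr{so}_{2l+1}$ with $l\ge2$, then $\Lambda^2\fr q$ is
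irreducible and occurs once in $\fr g$. So the bracket on $\fr q$ is a
non-zero multiple of the natural map $\Lambda^2\fr q\to\fr g'$. Rescaling
$\fr q$ gives $(\fr{so}_{2l+2},\fr{so}_{2l+1})$.

Finally, if $\fr g'=\fr{so}_3$, then $\dim\fr g=6$ and
$\fr g=\fr{sl}_2\oplus\fr{sl}_2$. The subalgebra $\fr g'$ projects
isomorphically to both factors, so the pair is $(\fr{so}_4,\fr{so}_3)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{A correction to the F-method for continuous operators}\label{sec:F}

We now take the setting of \cite[Theorem 3.4]{K}. Here $P=LN$ is a parabolic
subgroup, not necessarily minimal, defined by a hyperbolic element of
$\fr g'_\R$. Then $P'=P\cap G'=L'N'$ with $L'\subset L$ and $N'\subset N$.
The open cell $U=N^-P/P$ is assumed to satisfy $P'U=G/P$.

By \eqref{eqn:frob}, $\cH(V,W)$ is the space of $P'$-invariant bundle-valued
distributions on $G/P$. Their restrictions to $U\simeq\fr n^-_\R$ are
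tempered. They belong to the space $\mathcal K$ of bundle-valued
distributions on $U$ that are invariant under $L'$ and annihilated by
$\fr n'$. After a Fourier transform, \cite[Theorem 3.4]{K} asserts that
every tempered element of $\mathcal K$ arises in this way. This can fail.

\begin{example}
Let $G=G'=SL(2,\R)$, so that $U=\R$ and $P'U=G/P$. Fix $s\notin\mathbb Z$.
Take characters $\lambda,\nu$ of $P$, trivial on $M=\{\pm1\}$, for which the
Knapp--Stein operator has kernel $|x|^s$. Twisting both characters by the
sign character of $M$ changes this kernel to
$\operatorname{sgn}(x)|x|^s$. The twist does not change $\mathcal K$,
because $M$ acts trivially on $U$. So $\mathcal K$ contains two independent
tempered distributions. But the two principal series are irreducible, and
the space of intertwining operators between them is one-dimensional.
\end{example}

In this example the open $N'$-orbit meets $U$ in two half-lines, and the
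differential equations do not relate them. A connectedness hypothesis
repairs the statement.

\begin{proposition}
The restriction map $\cH(V,W)\to\mathcal K$ is injective. It is bijective if
$\{n\in N':nx\in U\}$ is connected for every $x\in U$.
\end{proposition}

\begin{proof}
Injectivity holds because the translates $p'U$ cover $G/P$. Let
$u\in\mathcal K$, and suppose that $x$ and $nx$ lie in $U$, with $n\in N'$.
Choose a smooth path $n_t$ from $e$ to $n$ in $N'$ with $n_tx\in U$. Near
$x$ the distributions $n_t^{-1}\cdot u$ are all defined. Their
$t$-derivative is zero, since $\fr n'u=0$. Hence $n^{-1}\cdot u=u$ near $x$.
As $L'$ preserves $U$ and $u$, we get $p'\cdot u=u$ on $U\cap p'U$ for all
$p'\in P'$. The translates of $u$ therefore glue to a $P'$-invariant
distribution on $G/P$.
\end{proof}

\end{document}
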